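\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbf{E}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Multipliers, Riccati Equations, and Optimal Mixed $H_2/H_\infty$ Control over All Causal Controllers for Discrete-Time MJLSs with the Markov Chain on a Borel Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mixed $H_2/H_\infty$ problem asks for the smallest output variance under white noise that is compatible with a prescribed $l^2$ gain. In this paper it is solved over all causal, possibly nonlinear, output feedback controllers, for discrete-time Markov jump linear systems with a stationary ergodic Markov chain on a Borel space. Under a regularity assumption on the measurements, and at every level above the optimal linear $H_\infty$ level, the optimal value is shown to equal that of a convex problem over linear filters. In that problem, the $H_\infty$ constraint is relaxed by a quadratic form in the measurements whose mean under the noise is positive. Two scalar nonlinear states turn any feasible filter into a time-invariant controller with the variance of the filter and the prescribed gain. For time-invariant plants, the $H_\infty$ constraint reduces to a single weighted $H_2$ constraint, so that spectral factorization and a scalar search solve the output feedback problem. For jump systems under state feedback, the value is given by coupled algebraic Riccati equations, and the gain constraint costs nothing when the two criteria share their input and output. Finally, examples show that the best linear controller can be worse by an arbitrarily large factor.
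\end{abstract}

\begin{IEEEkeywords}
Borel space, Markov jump systems, mixed $H_2/H_\infty$ control, nonlinear controllers, Riccati equations.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{M}{arkov} jump linear systems (MJLSs) describe plants whose parameters switch at random, for instance because of faults, weather, or communication delays \cite{Costa05}. Letting the chain take values in a Borel space also accommodates parameters that range over a continuum \cite{Costa15,Xiao25}. A controller for such a plant should perform well under the noise that is expected, and remain safe under disturbances that are not. The mixed $H_2/H_\infty$ problem expresses this demand: minimize the output variance subject to a bound $\gamma$ on the $l^2$ gain.

Most of the literature treats a substitute for this problem. One line of work minimizes an upper bound on the variance \cite{BH89,KR91,Pai26}. Another seeks an equilibrium of a Nash game \cite{LAH94,Shen26}. Xiao, Hou, Zhang, and Deng \cite{Xiao25} carried the game approach over to MJLSs on a Borel space, obtaining a state feedback controller whenever four coupled algebraic Riccati equations (coupled-AREs) are solvable and a detectability condition holds. Neither approach identifies the least variance compatible with the gain bound.

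The problem itself has been studied mainly for time-invariant plants and linear controllers. There it is convex but infinite-dimensional \cite{Scherer95}. In special channel configurations the two objectives do not conflict \cite{RK91}, but an active constraint typically forces a non-rational optimal controller \cite{Meg94}. A frequency-domain description of that controller was given in \cite{Malik24} for full information. However, nothing in the specification requires linearity. Hassibi and Kailath \cite{HK97}, whose work is the closest to this paper, found that the optimal mixed \emph{estimator} on a \emph{finite} horizon is nonlinear, of order $2n+1$ for a model of order $n$. To our knowledge, the optimal value of the infinite horizon output feedback problem over all causal controllers has not been determined, even without jumps.

This paper determines that value. The reason a nonlinear controller can do better is that typical noise is far from the worst disturbance. It leaves part of the permitted gain unused, and the controller can keep an account of this surplus. The account must be kept from noisy measurements, and must stay valid against a disturbance that reacts to the modes. Conversely, a disturbance can imitate the measurements produced by the noise and so go undetected. We prove that imitation is the only obstruction.

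The main contributions are as follows:
\begin{itemize}
\item Theorem~\ref{th:main} identifies the optimal value over all causal output feedback controllers with that of a convex problem over linear filters and quadratic multipliers. Theorem~\ref{th:sup} gives the controller explicitly, and Theorem~\ref{th:conv} proves that no other controller does better.
\item Under state feedback, Theorem~\ref{th:sf} expresses the value through standard coupled-AREs with one scalar parameter. If the two criteria share their input and output, the unconstrained linear quadratic (LQ) optimum is attained at every level above the optimal $H_\infty$ level.
\item For time-invariant plants with output feedback and separate $H_2$ and $H_\infty$ channels, Theorem~\ref{th:lti} gives a closed-form solution. The order of the controller does not grow as the optimum is approached.
\end{itemize}

Several ingredients have precedents. Accumulated dissipation is reused in moving horizon control \cite{CS06} and in the energy tanks of robotics \cite{Franken11}. Switching to a fallback controller is studied in \cite{LM22}. Our multipliers have the form of integral quadratic constraints \cite{MR97}. The proof of Theorem~\ref{th:sup} adapts the IMS localization argument \cite{CFKS87}, and Lemma~\ref{lem:corr} is a finite-matrix relative of the continuity estimates for spectral factors in \cite{ESS20}.

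The paper is organized as follows. Section~\ref{sec:pre} formulates the problem and states the main theorem. Section~\ref{sec:sup} constructs the controller, and Section~\ref{sec:conv} proves the lower bound. The closed-form solutions are derived in Section~\ref{sec:closed}. Section~\ref{sec:ex} contains examples, and Section~\ref{sec:con} concludes.

\section{Preliminaries, Problem Formulation, and the Main Theorem}\label{sec:pre}
\subsection{Preliminaries}
\emph{Notations}: $|\cdot|$ is the Euclidean or Frobenius norm, while $|\cdot|_{op}$ and $|\cdot|_{tr}$ are the operator and trace norms. $M\gg0$ means that a matrix function is uniformly positive definite. For a random vector, $\|\cdot\|$ is the $L^2$ norm. For a random sequence, $\|f\|^2=\sum_k\E|f(k)|^2$, the sum being over its domain. The letter $c$ denotes constants that may change from line to line.

As in \cite{Xiao25}, $\Theta$ is a Borel subset of a Polish space, $\mu$ is a $\sigma$-finite measure on it, and the Markov chain $\vartheta$ has a transition density $g$ with respect to $\mu$. We write $\mathcal E(P)(\ell)=\int_\Theta g(\ell,t)P(t)\mu(dt)$.

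\begin{assumption}\label{as:chain}
The chain is stationary and ergodic, with marginal law $\mu_0\ll\mu$, and is observed by the controller.
\end{assumption}

We extend the chain to all $k\in\mathbb Z$ and let $\mathfrak F_k$ be generated by $\vartheta(j)$, $j\le k$. The modes before time $0$ only serve to initialize finite windows, and by the Markov property they may be simulated. A sequence is \emph{adapted} if $f(k)$ is $\mathfrak F_k$-measurable, and $l^2$ is the space of adapted sequences on $k\ge0$ with $\|f\|<\infty$. A \emph{seed} is a random variable independent of the chain. We also call a sequence adapted if it is so for each fixed value of a seed. Inequalities for $l^2$ extend to such sequences by Fubini's theorem.

\begin{definition}
A system $\chi(k+1)=\mathcal A(k)\chi(k)+\mathcal B(k)f(k)$ with output $\mathcal C(k)\chi(k)+\mathcal D(k)f(k)$ is \emph{stable} if its coefficients are fixed bounded measurable functions of $\vartheta(k-N_0),\dots,\vartheta(k)$ for some $N_0$, and its transition matrix satisfies
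\[
\E\{|\Psi(k,j)|^2\mid\mathfrak F_j\}\le\beta\alpha^{k-j},\quad k\ge j,
\]
for some $\beta$ and some $\alpha\in(0,1)$. It has finite impulse response (FIR) if its state is a finite list of past inputs. Initial states are zero unless stated otherwise.
\end{definition}

An exponentially mean-square stable (EMSS) MJLS is stable in this sense, by \cite[Theorem 2]{Xiao25}.

\begin{lemma}\label{lem:basic}
For stable systems the following hold:

$(i)$ If $f$ is adapted, then $d(k)=\sum_{0\le j\le k}\Psi(k,j)f(j)$ satisfies $\|d\|\le c\|f\|$ on every interval $[0,\tau)$, with $c$ independent of $\tau$. Series connections of stable systems are stable;

$(ii)$ Under white Gaussian noise independent of the chain, the response converges exponentially in $L^2$ to a stationary ergodic one;

$(iii)$ Let $\psi$ be adapted with values in $[0,1]$, and let $\chi$ and $\chi^\psi$ be the states for the inputs $f\in l^2$ and $\psi f$. Then
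\[
\|\chi^\psi-\psi\chi\|^2\le c\sum_{k\ge1}\E\{|\psi(k)-\psi(k-1)|^2|\chi(k)|^2\}.
\]
\end{lemma}
\begin{proof}
Conditioning on $\mathfrak F_j$ gives $\|\Psi(k,j)f(j)\|\le\beta^{1/2}\alpha^{(k-j)/2}\|f(j)\|$. The inequalities of Minkowski and Young then give $(i)$ and $(ii)$. Ergodicity in $(ii)$ holds because the product of an ergodic process and an independent i.i.d.\ sequence is ergodic. For $(iii)$, apply $(i)$ to $d=\chi^\psi-\psi\chi$, which satisfies $d(k)=\mathcal A(k-1)d(k-1)-(\psi(k)-\psi(k-1))\chi(k)$.
\end{proof}

\subsection{Problem Formulation}
Consider the MJLS
\begin{equation}\label{plant}
\begin{aligned}
x(k+1)&=Ax(k)+Bu(k)+Fv(k)+F_2w(k),\qquad x(0)=0,\\
z(k)&=Cx(k)+Du(k)+Ev(k),\\
z_2(k)&=C_2x(k)+D_2u(k)+E_2w(k),\\
y(k)&=C_yx(k)+Gv(k)+G_2w(k),
\end{aligned}
\end{equation}
whose coefficients are bounded measurable functions of $\vartheta(k)$. Fix a delay $\delta\in\{0,1\}$. A \emph{controller} is any rule that makes $u(k)$ a Borel function of $k$, the modes up to time $k$, and $y(0),\dots,y(k-\delta)$.

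A controller is judged in two experiments. In the \emph{test experiment}, $w=0$ and $v\in l^2$ is arbitrary. In the \emph{nominal experiment}, $v=0$ and $w$ is standard white Gaussian noise independent of the chain.

\begin{definition}
A controller is \emph{admissible} at level $\gamma$ if

$(i)$ $\|z\|\le\gamma\|v\|$ for every $v\in l^2$ in the test experiment;

$(ii)$ $\limsup_\tau\tau^{-1}\sum_{k<\tau}\E\{|x(k)|^2+|u(k)|^2\}<\infty$ in the nominal experiment.

Its cost is $J=\limsup_\tau\tau^{-1}\sum_{k<\tau}\E|z_2(k)|^2$ in the nominal experiment. The infimum of $J$ over all admissible controllers is denoted by $J^*(\gamma)$.
\end{definition}

By causality, the inequality in $(i)$ also holds on every interval $[0,\tau)$.

We assume stabilizability and detectability in the sense of \cite{Xiao25}: there are bounded $K$ and $H$ for which $A+BK$ and $A+HC_y$ are EMSS. Introduce an observer, its residual $\eta$, and a new input $a$ by
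\[
\hat x(k+1)=A\hat x(k)+Bu(k)-H\eta(k),\qquad \eta=y-C_y\hat x,\qquad u=K\hat x+a,
\]
with $\hat x(0)=0$. The error $x-\hat x$ does not depend on $a$. The two experiments therefore take the form
\begin{equation}\label{mm}
\text{test: }\ z=Tv+Ua,\ \ \eta=Vv;\qquad\quad
\text{nominal: }\ z_2=T_2w+U_2a,\ \ \eta=V_2w,
\end{equation}
with six stable systems. Controllers correspond to rules that make $a(k)$ a function of $k$, the modes up to time $k$, and $\eta(0),\dots,\eta(k-\delta)$. Condition $(ii)$ says that $a$ has bounded average power.

\emph{State feedback} with $F_2=F$ and $F^\top F\gg0$ also has the form \eqref{mm}. The disturbance or noise at time $k$ can be recovered from $x(k+1)$, so we take it as $\eta(k)$ and put $u=Kx+a$. Then $V=V_2=I$ and $\delta=1$.

\begin{assumption}\label{as:reg}
$(i)$ There is a stable system $W$ with $VW=I$;

$(ii)$ There is $\underline c>0$ such that, in the nominal experiment and for every $N$, the covariance of $(\eta(0),\dots,\eta(N-1))$ given the modes is at least $\underline cI$.
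\end{assumption}

\begin{remark}
Part $(ii)$ holds if $V_2$ has a causal right inverse that is bounded uniformly over mode paths. Assumption~\ref{as:reg} is thus satisfied in the following cases:
\begin{itemize}
\item State feedback, as above.
\item Nondegenerate inputs: $[F;G][F;G]^\top\gg0$, and likewise for $[F_2;G_2]$. A static right inverse is obtained by solving $FW=-H$, $GW=I$.
\item A single mode, when $G$ and $\left[\begin{smallmatrix}A-\zeta I&F\\C_y&G\end{smallmatrix}\right]$ have full row rank for $|\zeta|\ge1$, and likewise for $(F_2,G_2)$; see \cite{Vid85}. This includes the usual conditions that $GG^\top>0$, $FG^\top=0$, and $(A,F)$ is stabilizable.
\end{itemize}
\end{remark}

\subsection{The Main Theorem}
A \emph{filter} is a stable system $Q$ with input $\eta$ and output $a$, without feedthrough if $\delta=1$. Put $T_Q=T+UQV$ and let $j(Q)$ be the stationary value of $\E|z_2(k)|^2$ under $a=Q\eta$. The optimal linear $H_\infty$ level is $\gamma_\infty=\inf_Q\|T_Q\|$, where the norm is the one induced on $l^2$.

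Throughout, Assumptions~\ref{as:chain} and~\ref{as:reg} hold and $\gamma>\gamma_\infty$. We absorb a filter of gain less than $\gamma$ into \eqref{mm}, so that from now on
\[
\|T\|<\gamma .
\]

A \emph{multiplier} is a sequence
\[
m(k)=\begin{bmatrix}s(k)\\\eta(k)\end{bmatrix}^{\top}M(k)\begin{bmatrix}s(k)\\\eta(k)\end{bmatrix},
\]
where $s$ is the state of a stable system driven by $\eta$, and $M(k)$ is a fixed bounded measurable function of finitely many recent modes. It need not have a definite sign. Its stationary mean in the nominal experiment is denoted by $\bar m$.

\begin{definition}
A pair $(Q,m)$ is \emph{certified} if $\bar m>0$ and there is $\xi>0$ such that, in the test experiment,
\begin{equation}\label{cert}
\|T_Qv\|^2+\sum_{k\ge0}\E\,m(k)\le(\gamma^2-\xi)\|v\|^2\qquad\text{for all }v\in l^2 .
\end{equation}
\end{definition}

The certified pairs form a convex set. It contains $(0,m_0)$, where $m_0$ is a fixed small positive multiple of $|\eta|^2$.

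\begin{theorem}\label{th:main}
The optimal value over all causal controllers is
\begin{equation}\label{main}
J^*(\gamma)=\inf\{j(Q):\ (Q,m)\text{ is certified for some }m\}.
\end{equation}
The infimum is unchanged if $Q$ and the system generating $s$ are required to be FIR.
\end{theorem}

The linear problem corresponds to requiring $m\ge0$. Nonlinear control replaces this requirement by the single inequality $\bar m>0$. Theorem~\ref{th:main} follows from Theorems~\ref{th:sup} and~\ref{th:conv} below.

\section{The Controller}\label{sec:sup}
Fix a certified pair $(Q,m)$. We may assume that $Q$ and $m$ use the same state $s$, and that $(Q,m)$ and $(0,m_0)$ satisfy \eqref{cert} with the same $\xi$. For $L>0$ put
\[
\varphi(r)=\min\{1,\max\{0,L^{-1}\log r-1\}\},
\]
with $\varphi=0$ at $r=0$ and at $r=0/0$. For $\rho\in[1/2,1]$, consider the controller
\begin{equation}\label{sup}
\begin{aligned}
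e(k)&=\tfrac12e(k-1)+|s(k)|^2+|\eta(k)|^2,\\
\sigma(k)&=\varphi\big(b(k)/e(k)\big),\\
b(k+1)&=\rho\big[b(k)+(1-\sigma(k))m_0(k)+\sigma(k)m(k)\big],\\
a(k)&=\sigma(k-\delta)\,(Q\eta)(k),
\end{aligned}
\end{equation}
started from $e(-1)=\sigma(-1)=b(0)=0$. Here $e$ is the recent measured energy and $b$ is the account. The filter is used to the extent that $b$ is large compared with $e$.

\begin{theorem}\label{th:sup}
For every sufficiently large $L$, the following hold:

$(i)$ For all $\rho\in[1/2,1]$, the controller \eqref{sup} is admissible, with gain strictly less than $\gamma$;

$(ii)$ If $\rho=1$, then in the nominal experiment $\sigma(k)=1$ for all large $k$ almost surely, and $J=j(Q)$;

$(iii)$ $J\to j(Q)$ as $\rho\uparrow1$.
\end{theorem}
\begin{proof}
Constants in this proof do not depend on $L$ or $\rho$. Choose $c_1$ with $|m|,|m_0|\le c_1e$, and let $\exp(L)\ge2c_1$. If $\sigma(k)>0$, then $b(k)\ge2c_1e(k)$. If $\sigma(k)=0$, the term added to $b(k)$ is $m_0(k)\ge0$. Hence $b\ge0$, and it follows that
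\begin{equation}\label{acct}
\sum_{k<\tau}\big[(1-\sigma(k))m_0(k)+\sigma(k)m(k)\big]\ge0\qquad\text{for all }\tau.
\end{equation}

\emph{Slow variation.} Let $\hat e$ be any sequence with $\hat e(k)\ge e(k)$ and $\hat e(k)\ge\hat e(k-1)/2$, and put $\hat\sigma=\varphi(b/\hat e)$. We claim that
\begin{equation}\label{slow}
|\hat\sigma(k)-\hat\sigma(k-1)|\,\hat e(k-1)\le\frac cL\hat e(k),\qquad
|\sigma(k)-\hat\sigma(k)|\,e(k)\le\frac1L\hat e(k).
\end{equation}
The function $\varphi$ is $L^{-1}$-Lipschitz in $\log r$ and vanishes for $r\le2c_1$. The numbers $\max\{b(k),2c_1\hat e(k-1)\}$ and $\max\{b(k-1),2c_1\hat e(k-1)\}$ differ by a factor of at most $4$. Therefore
\[
L|\hat\sigma(k)-\hat\sigma(k-1)|\le\log4+\Big|\log\frac{\hat e(k)}{\hat e(k-1)}\Big|,\qquad
L|\sigma(k)-\hat\sigma(k)|\le\log\frac{\hat e(k)}{e(k)} .
\]
Using $\log t\le t$ gives \eqref{slow}; the cases of vanishing denominators are trivial. The choice $\hat e=e$ is allowed.

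\emph{The gain.} Fix $v\in l^2$. Let $\chi$ collect the states of $T$, $V$, $Q$, and of $U$ driven by $Q\eta$. It is the state of a stable system driven by $v$, and it does not depend on $\sigma$. Take
\[
\hat e(k)=\tfrac12\hat e(k-1)+|s(k)|^2+|\eta(k)|^2+|\chi(k)|^2+|v(k)|^2,\qquad\hat e(-1)=0.
\]
The weight $\hat\sigma$ is unknown to the controller, but it is adapted. We have $\sum_k\E\hat e(k)\le c\|v\|^2$ and $|\chi(k)|^2\le c\hat e(k-1)$. Each of $\psi=\hat\sigma$, $\sqrt{\hat\sigma}$, $\sqrt{1-\hat\sigma}$ satisfies $|\psi(k)-\psi(k-1)|^2\le|\hat\sigma(k)-\hat\sigma(k-1)|$. Lemma~\ref{lem:basic}$(iii)$ and \eqref{slow} thus give
\begin{equation}\label{comm}
\|\chi^\psi-\psi\chi\|\le cL^{-1/2}\|v\| .
\end{equation}
Apply \eqref{cert} for $(Q,m)$ to the input $\sqrt{\hat\sigma}\,v$, and for $(0,m_0)$ to the input $\sqrt{1-\hat\sigma}\,v$. All summands are bounded quadratic forms in the state and the input. Adding the two inequalities and using \eqref{comm}, we obtain
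\[
\sum_k\E\big\{(1-\hat\sigma)\big(|Tv|^2+m_0\big)+\hat\sigma\big(|T_Qv|^2+m\big)\big\}\le(\gamma^2-\xi+cL^{-1/2})\|v\|^2,
\]
where $m$ and $m_0$ are now evaluated for the input $v$. By \eqref{slow}, replacing $\hat\sigma$ by $\sigma$ in front of $m$ and $m_0$ changes the sum by at most $cL^{-1}\|v\|^2$. After this replacement, those terms have a nonnegative sum by \eqref{acct}. Convexity then yields
\begin{equation}\label{convz}
\|Tv+\hat\sigma\,UQ\eta\|^2\le(\gamma^2-\xi+cL^{-1/2})\|v\|^2 .
\end{equation}
The actual output differs from the signal in \eqref{convz} by
\[
U(a-\hat\sigma Q\eta)+\big[U(\hat\sigma Q\eta)-\hat\sigma\,UQ\eta\big].
\]
Since $|(Q\eta)(k)|^2\le c\,e(k-\delta)$, the inequalities \eqref{slow} give $|a-\hat\sigma Q\eta|^2\le c\hat e/L$. The bracket has norm at most $cL^{-1/2}\|v\|$, by Lemma~\ref{lem:basic}$(iii)$ applied to $U$ and by \eqref{slow}. Thus $\|z\|^2\le(\gamma^2-\xi/2)\|v\|^2$ for large $L$. As $|a|\le|Q\eta|$, the nominal power is bounded, and $(i)$ follows.

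\emph{The nominal experiment.} Let $\tilde m$, $\tilde m_0$, $\tilde e$ be the stationary versions of $m$, $m_0$, $e$. By Lemma~\ref{lem:basic}$(ii)$, the differences $m-\tilde m$, $m_0-\tilde m_0$, $e-\tilde e$ are almost surely absolutely summable. Also $\tilde e>0$ almost surely. Put $\omega=\min\{\bar m,\bar m_0\}>0$.

By the $L^1$ ergodic theorem, $\tilde m_0-\bar m_0$ and $\tilde m-\bar m$ can be written as $r_i(k)+h_i(k+1)-h_i(k)$, $i=0,1$, with stationary integrable $r_i,h_i$ and $\E|r_i|\le\omega/8$. Indeed, one takes for $r_i$ a long moving average. Put $h=|h_0|+|h_1|$.

For $\nu>0$, let $\Omega_k$ be the event that $\tilde e(k-1)<\nu$ or $\tilde e(k)>1/\nu$. By \eqref{slow}, beyond a finite random time that does not depend on $\rho$,
\[
|\sigma(k)-\sigma(k-1)|\le c/(L\nu^2)+\mathbf 1_{\Omega_k}.
\]
Define the stationary sequence
\[
f(k)=|r_0(k)|+|r_1(k)|+h(k)\big[c/(L\nu^2)+\mathbf 1_{\Omega_k}+\nu\big].
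\]
Choosing first $\nu$ small and then $L$ large, we get $\E f\le\omega/2$. For $1-\rho\le\nu$, summation by parts in the recursion for $b$ gives
\begin{equation}\label{blow}
b(k)\ge\sum_{0\le i<k}\rho^{k-i}(\omega-f(i))-h(k)-Z,
\end{equation}
where $Z$ is almost surely finite and does not depend on $\rho$.

If $\rho=1$, Birkhoff's theorem gives $\liminf b(k)/k\ge\omega/2$ and $e(k)/k\to0$. Hence $\sigma(k)=1$ eventually.

If $\rho<1$, the sum in \eqref{blow} converges in law, as $k\to\infty$, to $\sum_{i<0}\rho^{-i}(\omega-f(i))$. Multiplied by $1-\rho$, this limit tends in $L^1$ to $\omega-\E f>0$ as $\rho\uparrow1$. The variables $h(k)$, $Z$, $e(k)$ are tight and do not depend on $\rho$. Hence $\limsup_k\mathbb P(\sigma(k)<1)\to0$ as $\rho\uparrow1$.

The variables $|(Q\eta)(k)|^2$ are uniformly integrable. Therefore $\limsup_k\E|a(k)-(Q\eta)(k)|^2$ vanishes for $\rho=1$ and tends to $0$ as $\rho\uparrow1$. Stability of $U_2$ gives $(ii)$ and $(iii)$.
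\end{proof}

\begin{remark}
The controller \eqref{sup} is time-invariant, and scaling $\eta$ scales $a$ by the same factor. Since $|a|\le|Q\eta|$ and $\eta$ does not depend on $a$, the plant, observer, and filter states decay exponentially in mean square from any initial value when $v=w=0$. With $\rho=1$, a long benign period can pay for a large later transient. With $\rho<1$, old credit is forgotten exponentially, at an arbitrarily small price in variance.
\end{remark}

\section{The Lower Bound}\label{sec:conv}
This section proves the following converse.

\begin{theorem}\label{th:conv}
For every admissible controller with cost $J$ and every $\varepsilon_0>0$, there is a certified FIR pair $(Q,m)$ with $j(Q)\le J+\varepsilon_0$.
\end{theorem}

Fix an admissible controller. We first extract a linear filter from it. We then show that this filter nearly respects the gain bound for disturbances that imitate the noise. Finally, duality produces the multiplier.

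\subsection{Extraction of a Linear Filter}
In the nominal experiment, and conditionally on the mode path, let
\[
\hat a(k)=\sum_{\delta\le i\le k}X_{k,i}\,\eta(k-i)
\]
be the orthogonal projection of $a(k)$ onto the linear span of $\eta(0),\dots,\eta(k-\delta)$. The coefficients are $\mathfrak F_k$-measurable.

Suppose that, given the modes, $(p,\eta)$ is centered and jointly Gaussian, and $\eta$ has its nominal law. Conditional expectations of jointly Gaussian variables are linear, so $a-\hat a$ is conditionally uncorrelated with $p$ and with $\hat a$. Consequently
\begin{equation}\label{gauss}
\E|p(k)+(Ua)(k)|^2\ge\E|p(k)+(U\hat a)(k)|^2,
\end{equation}
and the same holds for $U_2$.

Call a random sequence $p$ \emph{steady} if, for all large $k$, $\E|p(k)|^2$ is constant and the covariances $\E\{p(k)w(k-i)^\top\mid\vartheta\}$, $0\le i\le k$, are the time shifts by $k$ of fixed functions $Z_i$ of the mode path. Here $p$ may be defined on any extension of the probability space of $(\vartheta,w)$. Given integers $\tau_n\to\infty$, put
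\[
\|f\|_{av}^2=\limsup_n\tau_n^{-1}\sum_{k<\tau_n}\E|f(k)|^2 .
\]

\begin{lemma}\label{lem:lin}
There are $\tau_n\to\infty$ and $c_0$ with the following property. For every $\varepsilon>0$ there is an FIR filter $Q$ such that $d=\hat a-QV_2w$ satisfies
\begin{equation}\label{weak}
\|p+Ud\|_{av}\ge\|p\|_{av}-c_0\varepsilon
\end{equation}
for every steady $p$, and likewise with $U_2$ in place of $U$. Moreover, $j(Q)^{1/2}\le J^{1/2}+c_0\varepsilon$.
\end{lemma}
\begin{proof}
Let $\mathcal H$ be the Hilbert space of sequences $(Y_i)_{i\ge0}$ of $\mathfrak F_0$-measurable matrices with $\sum_i\E|Y_i|^2<\infty$. For a signal $f(k)=\sum_{i\le k}Y_{k,i}w(k-i)$ with $\mathfrak F_k$-measurable coefficients, let $f^{(k)}\in\mathcal H$ be the sequence $(Y_{k,i})_i$, shifted back by $k$ steps and padded with zeros. Its squared norm is $\E|f(k)|^2$. Define $X^{(k)}$ in the same way from $(X_{k,i})_i$.

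By admissibility and Assumption~\ref{as:reg}$(ii)$, the squared norms of $\hat a^{(k)}$ and $X^{(k)}$ have bounded Ces\`aro means. Choose $\tau_n$ along which the Ces\`aro means of $\hat a^{(k)}$ and $X^{(k)}$ converge weakly, to $\bar Y$ and $\bar X$. Let $V_2(k,i)$ be the impulse response of $V_2$ from time $i$ to time $k$. Each of these matrices is bounded, so passing to the limit in finite sums gives
\[
\bar Y_l=\sum_{i\le l}\bar X_iV_2(-i,-l).
\]
Let $Y^n$ be given by the same formula with $\bar X_i$ replaced by $0$ for $i\ge n$. Then $Y^n_l=\bar Y_l$ for $l<n$, and by the Cauchy--Schwarz inequality,
\[
\E\sum_{l\ge n}|Y^n_l|\le c\sum_{i<n}\|\bar X_i\|\,\alpha^{(n-i)/2}\longrightarrow0 .
\]
Hence $\sum_l|Y_l^n-\bar Y_l|^2\to0$ in probability.

Multiply $\bar X_0,\dots,\bar X_{n-1}$ by the indicator of the event on which this sum is at most $1$ and these matrices are bounded by a constant. Choose the constants so large that the probabilities of the events tend to $1$. By dominated convergence, the resulting sequences converge to $\bar Y$ in $\mathcal H$. Next replace the bounded coefficients by their conditional expectations given sufficiently many recent modes. By martingale convergence and dominated convergence, this changes the result arbitrarily little.

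We thus obtain an FIR filter $Q$ for which the stationary impulse response of $QV_2$ is within $\varepsilon$ of $\bar Y$. The Ces\`aro means of $d^{(k)}$ then converge weakly along $\tau_n$ to some $\bar d$ of norm at most $\varepsilon$.

By stability, $(Ud)^{(k)}=\sum_{l\le k}\mathcal U_l\,d^{(k-l)}$, where the operators $\mathcal U_l$ on $\mathcal H$ have norm at most $c\alpha^{l/2}$. The Ces\`aro means of $(Ud)^{(k)}$ therefore converge weakly to $\sum_l\mathcal U_l\bar d$. This limit has norm at most $c_0\varepsilon$, where $c_0$ depends only on $U$ and $U_2$.

For steady $p$ and large $k$, $\E\{p(k)^\top(Ud)(k)\}$ is the inner product of $(Z_i)$ with $(Ud)^{(k)}$. Bessel's inequality gives $\sum_i\E|Z_i|^2\le\|p\|_{av}^2$. Thus the limiting average of $\E\{p^\top(p+Ud)\}$ is at least $\|p\|_{av}^2-c_0\varepsilon\|p\|_{av}$, and \eqref{weak} follows from the Cauchy--Schwarz inequality. The proof for $U_2$ is identical.

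Finally, take for $p$ the stationary version of $(T_2+U_2QV_2)w$. By \eqref{gauss} and \eqref{weak},
\[
J^{1/2}\ge\|p+U_2d\|_{av}\ge j(Q)^{1/2}-c_0\varepsilon.\qedhere
\]
\end{proof}

\subsection{Disturbances That Imitate the Noise}
Fix $\varepsilon\in(0,1)$ and the filter $Q$ of Lemma~\ref{lem:lin}. Constants $c_Q$ may depend on $Q$, but not on the block length $N$ introduced below. Let $\chi$ be the joint state of $V$ and $T_Q$.

Consider the block $[0,N)$. Let $\theta=(\vartheta(-N_0),\dots,\vartheta(N-1))$, with $N_0$ large enough for all the systems involved. Let $\mathbf V(\theta)$ and $\mathbf V_2(\theta)$ be the matrices of $V$ and $V_2$ on the block, and put $\Phi=\mathbf V_2\mathbf V_2^\top\ge\underline cI$.

A \emph{Gaussian signal} on the block has the form $v(k)=R_k(\theta)\zeta$, where $\zeta$ is a standard Gaussian seed, and $R_k$ is square integrable and depends only on the modes up to time $k$. For such a signal put
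\[
\Gamma=\E\{vv^\top\mid\theta\},\qquad\Delta(v)=\E\,|\mathbf V\Gamma\mathbf V^\top-\Phi|_{tr}.
\]
We say that $v$ \emph{imitates the noise} if $\Delta(v)=0$. In the next two lemmas, $T_Qv$ and $\chi(N)$ denote zero-state responses on the block.

\begin{lemma}\label{lem:imit}
If $v$ imitates the noise, then
\[
\|T_Qv\|\le\gamma\|v\|+c_0\varepsilon\sqrt N+c_Q(1+\|\chi(N)\|).
\]
\end{lemma}
\begin{proof}
Draw $t_0$ uniformly from $\{0,\dots,N-1\}$, and divide $[t_0,\infty)$ into blocks of length $N$. On each block, run a shifted copy of $v$ with a fresh seed. Let $v^\flat$ be the concatenation of these copies, and $z^\flat$ the concatenation of their zero-state outputs under $T_Q$. Both are zero before $t_0$.

On each block define
\[
w=\mathbf V_2^+\mathbf Vv+(I-\mathbf V_2^+\mathbf V_2)\zeta',
\]
where $\mathbf V_2^+$ is the pseudoinverse and $\zeta'$ is another fresh standard Gaussian seed. Before $t_0$, let $w$ be fresh white noise. Since $\mathbf V\Gamma\mathbf V^\top=\Phi$, the sequence $w$ is standard white Gaussian given the modes and $t_0$. Moreover, $\mathbf V_2w=\mathbf Vv$ on each block.

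The sequence $w$ need not be adapted, but it is known at the end of its block. In $V_2w-Vv^\flat$ the contribution of the current block cancels. What remains are the free responses from the ends of earlier blocks and the response to the noise before $t_0$. This signal is therefore adapted, and so is
\[
v^\sharp=v^\flat+W(V_2w-Vv^\flat).
\]
We have $Vv^\sharp=V_2w$. The state of $V_2$ produced by one block of $w$ has bounded mean square. Lemma~\ref{lem:basic}$(i)$ thus gives
\begin{equation}\label{edge}
\|v^\sharp-v^\flat\|_{av}+\|T_Qv^\sharp-z^\flat\|_{av}\le c_Q(1+\|\chi(N)\|)/\sqrt N .
\end{equation}

Use $v^\sharp$ in the test experiment. Given the modes and $t_0$, the pair $(v^\sharp,\eta)$ is centered Gaussian and $\eta=V_2w$ has its nominal law. Admissibility and \eqref{gauss} yield
\[
\gamma\|v^\sharp\|_{av}\ge\|Tv^\sharp+U\hat a\|_{av}=\|T_Qv^\sharp+Ud\|_{av}.
\]
For $k\ge N$, the position of $k$ within its block is uniform, and $z^\flat(k)$ is conditionally independent of the values of $w$ outside that block. Hence $z^\flat$ is steady. Also $\|z^\flat\|_{av}=\|T_Qv\|/\sqrt N$ and $\|v^\flat\|_{av}=\|v\|/\sqrt N$. The claim follows from \eqref{edge} and from \eqref{weak} with $p=z^\flat$.
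\end{proof}

The next lemma turns approximate imitation into exact imitation, with constants that do not depend on $N$.

\begin{lemma}\label{lem:corr}
For every $\nu\in(0,1)$ there is $\kappa_\nu$ such that, for every $N$ and every Gaussian signal $v$, some Gaussian signal $v'$ imitates the noise and satisfies
\[
\|v-v'\|\le\nu\|v\|+c\sqrt{\nu N}+\kappa_\nu\Delta(v)^{1/2}.
\]
Here $v'$ may use additional seeds, and $c$ is independent of $\nu$ and $N$.
\end{lemma}
\begin{proof}
Let $v_0=WV_2w'$, with fresh white noise $w'$. It imitates the noise, and $\|v_0\|\le c\sqrt N$. Put $v_1=\sqrt{1-\nu}\,v+\sqrt\nu\,v_0$ and $\eta_1=\mathbf Vv_1$. The conditional covariance $\Phi_1$ of $\eta_1$ satisfies $\Phi_1\ge\nu\Phi$ and $\E|\Phi_1-\Phi|_{tr}\le\Delta(v)$.

Let $\Lambda$ and $\Lambda_1$ be the lower triangular Cholesky factors of $\Phi$ and $\Phi_1$. Their rows at time $k$ depend only on the modes up to time $k$. Hence $\eta'=\Lambda\Lambda_1^{-1}\eta_1$ is adapted, and its conditional covariance is $\Phi$. The signal $v'=v_1+W(\eta'-\eta_1)$ imitates the noise, and
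\[
\|v'-v_1\|^2\le c\|\eta'-\eta_1\|^2=c\,\E|\Lambda_1-\Lambda|^2 .
\]

The matrix $S=\Lambda^{-1}\Lambda_1$ is triangular with positive diagonal. Let $\lambda_i\ge\nu$ be the eigenvalues of $SS^\top=\Lambda^{-1}\Phi_1\Lambda^{-\top}$. Applying $t\ge1+\log t$ to the diagonal entries of $S$, we get
\[
|S-I|^2\le\sum_i(\lambda_i-1-\log\lambda_i)\le\frac1\nu\sum_i|\lambda_i-1|\le\frac{|\Phi_1-\Phi|_{tr}}{\underline c\,\nu}.
\]
Let $\Pi$ be the spectral projection of $\Phi$ for the eigenvalues larger than $R$. Then $|(I-\Pi)\Lambda|_{op}^2\le R$, and therefore
\begin{align*}
|\Lambda_1-\Lambda|^2&\le R|S-I|^2+2\tr(\Pi\Phi_1)+2\tr(\Pi\Phi)\\
&\le\Big(\frac R{\underline c\,\nu}+2\Big)|\Phi_1-\Phi|_{tr}+4\tr(\Pi\Phi).
\end{align*}
It remains to bound the last term. Split $\mathbf V_2$ into its lags below $n$ and the remainder. The first part has operator norm at most a constant $c_n$. The second has mean squared Frobenius norm at most $c\alpha^nN$. Since $\tr\Pi\le\tr\Phi/R$ and $\E\tr\Phi\le cN$,
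\[
\E\tr(\Pi\Phi)=\E|\Pi\mathbf V_2|^2\le c\,(c_n^2/R+\alpha^n)N .
\]
Choose $n$ and then $R$, independently of $N$, to make this at most $\nu N$. Combining these bounds with $\|v_1-v\|\le\nu\|v\|+c\sqrt{\nu N}$ proves the lemma.
\end{proof}

\subsection{Construction of the Multiplier}
\begin{proof}[Proof of Theorem~\ref{th:conv}]
Apply Lemma~\ref{lem:imit} to the signal $v'$ of Lemma~\ref{lem:corr}. Replacing $v'$ by $v$ changes $\|T_Qv\|$ and $\|\chi(N)\|$ by at most $c_Q\|v-v'\|$. Choose $\nu$ small. Then, for all large $N$ and every Gaussian signal $v$,
\[
\|T_Qv\|\le(\gamma+\varepsilon)\|v\|+(c_0+1)\varepsilon\sqrt N+\kappa'\big(\|\chi(N)\|+\Delta(v)^{1/2}\big),
\]
with $\kappa'$ independent of $N$. Squaring, and using $(p+q)^2\le(1+\varepsilon)p^2+(1+\varepsilon^{-1})q^2$, gives
\begin{equation}\label{pen}
\|T_Qv\|^2\le(\gamma^2+c_2\varepsilon)\|v\|^2+c_2\varepsilon N+\kappa\big(\|\chi(N)\|^2+\Delta(v)\big).
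\end{equation}
Here $c_2$ is independent of $\varepsilon$ and $N$, and $\kappa$ is independent of $N$.

\emph{Duality on a block.} The matrices $\Gamma$ of Gaussian signals form a convex cone, because covariances of signals with independent seeds add. The symmetric matrix functions $M(\theta)$ with $|M|_{op}\le\kappa$ form a convex, weak$^*$ compact subset of $L^\infty$. Put
\[
\mathcal F(\Gamma,M)=(\gamma^2+c_2\varepsilon)\|v\|^2+\kappa\|\chi(N)\|^2-\|T_Qv\|^2-\E\tr\big(M(\mathbf V\Gamma\mathbf V^\top-\Phi)\big).
\]
This function is affine in each argument and weak$^*$ continuous in $M$. By \eqref{pen}, $\max_M\mathcal F(\Gamma,M)\ge-c_2\varepsilon N$ for every $\Gamma$.

For a function that is affine in each argument, with one convex argument set compact and the function continuous on it, the minimax theorem \cite{Fan53} allows the infimum and the maximum to be exchanged. Hence a single $M$ satisfies $\mathcal F(\Gamma,M)\ge-c_2\varepsilon N$ for all $\Gamma$. Taking $\Gamma=0$, and then scaling $\Gamma$ to infinity, we find
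\begin{gather}
\E\tr(M\Phi)\ge-c_2\varepsilon N,\label{mean}\\
\|T_Qv\|^2+\E\{\eta^\top M\eta\}\le(\gamma^2+c_2\varepsilon)\|v\|^2+\kappa\|\chi(N)\|^2,\qquad\eta=\mathbf Vv.\label{block}
\end{gather}
Inequality \eqref{block} holds for every square integrable adapted $v$ on the block. Indeed, by the Markov property, $\E\{v(i)v(k)^\top\mid\theta\}$ depends only on the modes up to time $\max\{i,k\}$. Cholesky factorization, with zero pivots skipped, then gives a Gaussian signal with the same $\Gamma$.

\emph{Averaging over blocks.} Let $\eta_t$ and $\theta_t$ denote the residuals and the modes of the block $[t,t+N)$. Define the FIR multiplier
\[
m(t+N-1)=N^{-1}\eta_t^\top M(\theta_t)\,\eta_t .
\]
In the stationary nominal regime, $\eta_t$ is the sum of a zero-state response and a conditionally independent free response of bounded mean square. So \eqref{mean} gives $\bar m\ge-c_2\varepsilon-c\kappa/N$.

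Now let $v\in l^2$, extended by zero to $k<0$, and let $\chi$ be the actual state. Apply \eqref{block} to the restriction $v_t$ of $v$ to each block $[t,t+N)$, $t\in\mathbb Z$. The actual signals differ from the zero-state ones by free responses from $\chi(t)$. Replacing the latter by the former introduces an error of at most
\[
c_Q(1+\kappa)\big(\|\chi(t)\|\,\|v_t\|+\|\chi(t)\|^2+\|\chi(t+N)\|^2\big),
\]
a bound that also covers the terminal term in \eqref{block}. We have $\sum_t\|v_t\|^2=N\|v\|^2$ and $\sum_t\|\chi(t)\|^2\le c_Q\|v\|^2$. Summing over $t$ and dividing by $N$, we find that the total error is at most $c_Q(1+\kappa)N^{-1/2}\|v\|^2$. For large $N$, with $c_3=c_2+1$, it follows that
\[
\|T_Qv\|^2+\sum_k\E\,m(k)\le(\gamma^2+c_3\varepsilon)\|v\|^2,\qquad\bar m\ge-c_3\varepsilon .
\]

\emph{Restoring the margin.} Fix $t\in(0,1)$. The pair $(0,m_0)$ is certified, and $c_3$ does not depend on $\varepsilon$. By convexity, $(tQ,\,tm+(1-t)m_0)$ is certified once $\varepsilon$ is small enough. By Lemma~\ref{lem:lin},
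\[
j(tQ)\le t\,(J^{1/2}+c_0\varepsilon)^2+(1-t)j(0).
\]
Choosing $t$ near $1$ and then $\varepsilon$ small completes the proof.
\end{proof}

\section{Closed-Form Solutions}\label{sec:closed}
In two cases the multiplier can be eliminated from \eqref{main}. Both use the following lemma.

\begin{lemma}\label{lem:dual}
Suppose that a filter $Q$ belongs to a certified pair if and only if $j_1(Q)<\gamma_1$, where $j_1$ is convex and $\gamma_1$ is a constant. Then
\[
J^*(\gamma)=\max_{\lambda\ge0}\ \inf_Q\ \{j(Q)+\lambda(j_1(Q)-\gamma_1)\}.
\]
Let $\lambda^*$ be a maximizer. Suppose there is a filter $Q^*$ such that $j$ and $j_1$ converge to $j(Q^*)$ and $j_1(Q^*)$ along every minimizing sequence of the inner problem at $\lambda^*$. Then $j(Q^*)=J^*(\gamma)$ and $j_1(Q^*)\le\gamma_1$, and $tQ^*$ can be certified for every $t\in[0,1)$.
\end{lemma}
\begin{proof}
Since $j_1(0)<\gamma_1$, the strict and the nonstrict constraint give the same infimum. The formula is then Theorem~\ref{th:main} combined with Lagrange duality for a convex problem with a strictly feasible point \cite[Section 8.6]{Lue69}. A minimizing sequence of the constrained problem also minimizes the Lagrangian at $\lambda^*$, which gives the two statements about $Q^*$. The last assertion follows from convexity.
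\end{proof}

\subsection{State Feedback}
Consider state feedback with $F_2=F$, $F^\top F\gg0$, and $v(k)\in\mathbb R^r$. Let
\[
z=[Cx;Du],\qquad z_2=[C_2x;D_2u],\qquad D_2^\top D_2\gg0,
\]
and suppose that $(A,B)$ is stabilizable and $(A;C_2)$ is detectable. For $\lambda\ge0$ put $S_\lambda=C_2^\top C_2+\lambda C^\top C$ and $R_\lambda=D_2^\top D_2+\lambda D^\top D$. Since $C_2$ is a measurable contraction times $S_\lambda^{1/2}$, the pair $(A;S_\lambda^{1/2})$ is detectable.

By \cite[Corollary 1]{Xiao25} (see also \cite{Costa15}), stabilizability, this detectability, and $R_\lambda\gg0$ imply that the coupled-AREs
\begin{equation}\label{are}
P=S_\lambda+A^\top\mathcal E(P)A-A^\top\mathcal E(P)B\,[R_\lambda+B^\top\mathcal E(P)B]^{-1}B^\top\mathcal E(P)A
\end{equation}
have a unique bounded solution $P_\lambda\ge0$ for which $A+BK_\lambda$ is EMSS, where
\[
K_\lambda=-[R_\lambda+B^\top\mathcal E(P_\lambda)B]^{-1}B^\top\mathcal E(P_\lambda)A .
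\]
Put $p(\lambda)=\int_\Theta\tr\big(F^\top\mathcal E(P_\lambda)F\big)\,d\mu_0$.

\begin{theorem}\label{th:sf}
For every $\gamma>\gamma_\infty$ the following hold:

$(i)$ $J^*(\gamma)=\max_{\lambda\ge0}\{p(\lambda)-\lambda\gamma^2r\}$. If $\lambda^*$ is a maximizer and $Q^*$ is the filter that reproduces $u=K_{\lambda^*}x$, then \eqref{sup} built on $tQ^*$ approaches this value as $t\uparrow1$;

$(ii)$ If $z_2=z$, then $J^*(\gamma)=p(0)$, the unconstrained LQ optimum. It is attained by \eqref{sup} with $\rho=1$.
\end{theorem}
\begin{proof}
Let $j_1(Q)$ be the stationary mean of $|T_Qv|^2$ when $v$ is standard white noise. If $(Q,m)$ is certified, applying \eqref{cert} to such noise on long intervals gives $j_1(Q)+\bar m\le\gamma^2r$. Conversely, since $\eta=v$, the expression
\[
m=(\gamma^2-\xi)|\eta|^2-|T_Q\eta|^2
\]
is a multiplier that satisfies \eqref{cert} with equality. Its mean is positive for small $\xi$ if $j_1(Q)<\gamma^2r$. So Lemma~\ref{lem:dual} applies with $\gamma_1=\gamma^2r$.

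In the stationary regime of any filter, $w(k)$ is independent of the chain, $x(k)$, and $u(k)$. Completing the square with \eqref{are} gives
\[
j(Q)+\lambda j_1(Q)=p(\lambda)+\E\big\{(u-K_\lambda x)^\top[R_\lambda+B^\top\mathcal E(P_\lambda)B](u-K_\lambda x)\big\}.
\]
The feedback $u=K_\lambda x$ is reproduced by a filter that simulates $x^\circ(k+1)=(A+BK_\lambda)x^\circ(k)+F\eta(k)$. The inner infimum is therefore $p(\lambda)-\lambda\gamma^2r$. Along a minimizing sequence, $u-K_\lambda x\to0$ in $L^2$, so $(x,u)$ converges in $L^2$ by the stability of $A+BK_\lambda$. This proves $(i)$.

If $z_2=z$, then $j_1=j$. The filter that reproduces $K_0$ has $j_1=p(0)\le j_1(0)<\gamma^2r$, so it can be certified. Now $(ii)$ follows from Theorem~\ref{th:main} and Theorem~\ref{th:sup}$(ii)$.
\end{proof}

\subsection{Output Feedback for Time-Invariant Plants}
Let $\Theta$ be a single point. The systems in \eqref{mm} are then stable rational matrices, and $\|\cdot\|_2$ denotes the $L^2$ norm on the unit circle. Suppose that $U_2$ has full column rank on the circle. Define there
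\[
V^\dagger=V^*(VV^*)^{-1},\qquad\Xi=\big[I-\gamma^{-2}T(I-V^\dagger V)T^*\big]^{-1}.
\]
These are well defined by Assumption~\ref{as:reg} and $\|T\|<\gamma$. Let $\Sigma_\lambda$ and $V_o$ be the stable and stably invertible spectral factors with
\[
\Sigma_\lambda^*\Sigma_\lambda=U_2^*U_2+\lambda U^*\Xi U,\qquad V_oV_o^*=V_2V_2^* .
\]
Let $[\cdot]_\delta$ retain the impulse response at lags $\ge\delta$, and put
\begin{equation}\label{wh}
Q_\lambda=-\Sigma_\lambda^{-1}\Big[\Sigma_\lambda^{-*}\big(U_2^*T_2V_2^*V_o^{-*}+\lambda U^*\Xi TV^\dagger V_o\big)\Big]_\delta V_o^{-1}.
\end{equation}

\begin{theorem}\label{th:lti}
For every $\gamma>\gamma_\infty$,
\begin{equation}\label{ltival}
J^*(\gamma)=\min_Q\Big\{\|T_2+U_2QV_2\|_2^2:\ \|\Xi^{1/2}(TV^\dagger+UQ)V_2\|_2\le\gamma\|V^\dagger V_2\|_2\Big\}.
\end{equation}
The minimum is attained by the rational filter $Q_{\lambda^*}$, where $\lambda^*\ge0$ maximizes the concave dual function of this problem. The controllers \eqref{sup} built on $tQ_{\lambda^*}$ approach $J^*(\gamma)$ as $t\uparrow1$, and their order is bounded independently of $t$.
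\end{theorem}
\begin{proof}
At a fixed frequency, write $v=V^\dagger\eta+v_\perp$ with $v_\perp\in\ker V$. Then $|v|^2=|V^\dagger\eta|^2+|v_\perp|^2$ and $T_Qv=(TV^\dagger+UQ)\eta+Tv_\perp$. Minimizing over $v_\perp$ gives
\[
\min_{Vv=\eta}\big\{\gamma^2|v|^2-|T_Qv|^2\big\}=\eta^*\Upsilon_Q\eta,
\]
where
\[
\Upsilon_Q=\gamma^2(VV^*)^{-1}-(TV^\dagger+UQ)^*\,\Xi\,(TV^\dagger+UQ).
\]
For every multiplier, $\sum_km(k)$ is a quadratic form in $\eta$ whose symbol $M$ is real rational and Hermitian, with no poles on the circle. Conversely, any such symbol can be written as $M_++M_+^*$ with $M_+$ stable, and so arises from $m=2\eta^\top M_+\eta$. The mean $\bar m$ is the average of $\tr(MV_2V_2^*)$ over the circle.

By Parseval's identity and shift invariance, for small $\xi$ the inequality \eqref{cert} says that $M\le\Upsilon_Q$ on the circle, with $\gamma^2$ replaced by $\gamma^2-\xi$. Equality is a permitted choice of $M$. By continuity in $\xi$, the filter $Q$ can therefore be certified if and only if $\tr(\Upsilon_QV_2V_2^*)$ has positive average. This is the strict form of the constraint in \eqref{ltival}.

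Completing the square shows that the Lagrangian equals $\|\Sigma_\lambda(Q-Q_\lambda)V_o\|_2^2$ plus a term independent of $Q$. Its minimizing sequences thus converge to $Q_\lambda$ in $H_2$, and Lemma~\ref{lem:dual} applies. Finally, the multiplier for $tQ_{\lambda^*}$ is a sum of a fixed number of products of rational matrices of bounded degree. This bounds the order.
\end{proof}

\begin{remark}
A linear time-invariant controller must satisfy $\Upsilon_Q\ge0$ at every frequency, which is an infinite family of constraints. A nonlinear controller needs only one weighted average of the trace to be nonnegative. The weight $\Xi$ accounts for the part of the disturbance that the measurements cannot reveal.
\end{remark}

\section{Examples}\label{sec:ex}
\begin{example}\label{ex:gap}
Let the modes be independent and uniform on $\Theta=[0,1]$, and put $A_k=\sqrt3\,\vartheta(k)$, so that $\E A_k^2=1$. For $0<\varepsilon\le1/2$, consider state feedback for
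\[
x(k+1)=A_kx(k)+u(k)+v(k)+w(k),\qquad z=z_2=[\varepsilon x;u].
\]
The feedback $u(k)=-A_kx(k)$ has squared gain $\omega=1+\varepsilon^2$. Take $\gamma^2=\omega+\varepsilon^2/16$. Integrating \eqref{are} over $\Theta$ gives $p(0)^2=\varepsilon^2(1+p(0))$. By Theorem~\ref{th:sf},
\[
J^*(\gamma)=p(0)\le\varepsilon+\varepsilon^2 .
\]

Now consider any admissible linear controller, possibly time-varying and dependent on the mode history. Test it with $v(k)=0$ for $k<i$, $v(i)=1$, and $v(k)=A_kv(k-1)/\omega$ for $k>i$. Then $\|v\|^2=1/(1-\omega^{-2})\le\varepsilon^{-2}$. Put $q(k)=A_kx(k)+u(k)$ and $d(k)=q(k)-A_kq(k-1)$. For $k>i$ we have $x(k)=q(k-1)+v(k-1)$ and $u(k)=d(k)-\omega v(k)$. Independence of the modes gives
\[
\E|z(k)|^2=\omega\E v(k-1)^2+\E d(k)^2+\varepsilon^2\E q(k-1)^2+2\omega\E\{q(k-1)v(k-1)-q(k)v(k)\}.
\]
Since $q(i)=0$ and $q,v\in l^2$, the last terms telescope to zero. Hence
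\[
\E d(i+1)^2\le(\gamma^2-\omega)\|v\|^2\le1/16 .
\]
But $d(i+1)=A_{i+1}+u(i+1)$, so $\|u(i+1)\|\ge3/4$. Here $u(i+1)$ is the one-step impulse response of the controller. In the nominal experiment, therefore, $\E u(k)^2\ge9/16$ for every $k\ge1$.

Every admissible linear controller thus costs at least $9/16$. This includes any Nash controller obtained as in \cite{Xiao25}. The ratio to $J^*(\gamma)$ tends to infinity as $\varepsilon\to0$.
\end{example}

\begin{example}
Under output feedback a trade-off can remain, even when the two criteria share their input and output. Consider the static plant
\[
z=\big[u+v_2;\ v_1+v_2;\ \sqrt2\,v_3\big],\qquad y=[v_1;v_3],
\]
with $\delta=0$. The nominal experiment uses the same equations, with $v$ replaced by $w$. The feedback $u=-v_1$ has gain $\sqrt2$. Take $\gamma=3/2$, and write $u=Q_1y_1+Q_2y_2$. The variance is $5+\|Q_1\|_2^2+\|Q_2\|_2^2$, so the unconstrained optimum is $5$.

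The constraint in \eqref{ltival} becomes
\[
\|Q_1\|_2^2+4\|Q_1+1\|_2^2+5\|Q_2\|_2^2\le3/2 .
\]
The minimizer is $Q_2=0$, $Q_1=(\sqrt{14}-8)/10$, which gives $J^*(3/2)\approx5.181$. A linear time-invariant controller must satisfy $|Q_1|^2+4|Q_1+1|^2\le5/4$ at every frequency. Its least cost is $5.25$, attained by $Q_1=-1/2$, $Q_2=0$. The unconstrained, nonlinear, and linear optima are all different.
\end{example}

\section{Conclusion}\label{sec:con}
The least white-noise variance compatible with a prescribed $l^2$ gain has been determined over all causal controllers, for MJLSs with the Markov chain on a Borel space. It equals the value of a convex problem over linear filters and quadratic multipliers, and it is approached by linear filters supplemented with two scalar nonlinear states. Under state feedback, the value is given by the coupled-AREs of LQ control. For time-invariant plants with output feedback, it is given by an $H_2$ problem with one $H_2$ constraint.

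The guarantee concerns the $l^2$ gain, not the incremental gain, and the problem restricted to linear controllers is not solved here. For jump systems with output feedback, the convex problem \eqref{main} remains infinite-dimensional, and the rate at which FIR pairs approach its value is open. The boundary level $\gamma=\gamma_\infty$ and measurement channels that violate Assumption~\ref{as:reg} are also left open.

\end{document}
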